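# Conditional graph entropy: convergence and duality from one AM–GM estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harangi, Niu and Bai proved that conditional graph entropy is the value of an alternating minimization problem, that the alternating iteration converges to this value, and that a dual problem over a convex corner has the same value. They proved convergence through the three-, four- and five-point properties of Csiszár and Tusnády, and duality through a separate perturbation argument. We replace both arguments by one observation: the geometric mean of the normalizing factors computed by the iteration is, after an explicit correction, feasible for the dual problem. Its proof is a telescoping product followed by one application of the arithmetic–geometric mean inequality. The paper is self-contained and recovers the theorem at full strength, with an explicit error bound.

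## 1. The theorem

Let $X,Y$ be random variables on finite sets $\mathcal X,\mathcal Y$. Write $p_{xy}$ for their joint law, $p_x,p_y$ for the marginals, and $p_{x|y},p_{y|x}$ for the conditional probabilities. After deleting null letters we may assume $p_x,p_y>0$. Individual entries $p_{xy}$ may vanish.

Logarithms are natural. We set $0^0=1$ and omit terms with zero weight from sums. Operations on vectors and inequalities between them are coordinatewise.

Let $\mathcal J$ be any family of subsets of $\mathcal X$ that covers $\mathcal X$. Define two sets of arrays:

- $K_q$ consists of the $q=(q_{j|x})\ge0$ with $\sum_j q_{j|x}=1$ for each $x$, and $q_{j|x}=0$ when $x\notin j$.
- $K_r$ consists of the $r=(r_{j|y})\ge0$ with $\sum_j r_{j|y}=1$ for each $y$. We write $r_j=(r_{j|y})_{y\in\mathcal Y}$.

Each $q\in K_q$ defines a Markov chain $Y-X-J$ with $X\in J$. Put

$$
I(q)=I(X;J\mid Y)=H(J\mid Y)-H(J\mid X),\qquad H^*=\min_{q\in K_q}I(q).
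$$

When $\mathcal J$ is the family of independent sets of a graph $G$, the number $H^*$ is the conditional graph entropy $H_G(X\mid Y)$ of Orlitsky and Roche [OR]. For constant $Y$ it is Körner's graph entropy [K].

Following [HNB], define

$$
\varphi(q,r)=\sum_{x,y,j}p_{xy}\,q_{j|x}\log\frac{q_{j|x}}{r_{j|y}},\qquad
\psi(a)=-\sum_xp_x\log a_x,\qquad
g_x(t)=\prod_y t_y^{\,p_{y|x}},
$$

and

$$
R_{j|y}(q)=\sum_{x\in j}p_{x|y}\,q_{j|x},\qquad
A_x(r)=\sum_{j\ni x}g_x(r_j),\qquad
Q_{j|x}(r)=\frac{g_x(r_j)}{A_x(r)}\quad(x\in j).
$$

If some $A_x(r)$ vanishes, let $Q(r)$ be any point of $K_q$. The primal and dual sets are

$$
K=\{a\in\mathbb R^{\mathcal X}:\ 0\le a\le A(r)\text{ for some }r\in K_r\},
$$

$$
L=\Big\{b\in[0,\infty)^{\mathcal X}:\ \sum_{x\in j}p_xb_x\,g_x(t)\le\sum_yp_yt_y\ \text{ for all }j\in\mathcal J,\ t\in[0,\infty)^{\mathcal Y}\Big\}.
$$

Write $L^{-1}=\{1/b: b\in L,\ b>0\}$.

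The iteration starts at any $q^{(0)}$ in the relative interior of $K_q$, which means that $q^{(0)}_{j|x}>0$ whenever $x\in j$. It continues by

$$
r^{(n)}=R(q^{(n)}),\qquad q^{(n+1)}=Q(r^{(n)}).
$$

Put

$$
v_n=\varphi(q^{(n)},r^{(n)}),\qquad a^{(n)}=A(r^{(n)}),\qquad m_x=\min_{j\ni x}q^{(0)}_{j|x},\qquad C=\psi(m)<\infty .
$$

**Theorem.**

**(a) Formulas.**
$$
H^*=\min_{K_q\times K_r}\varphi=\min_q\varphi(q,R(q))=\min_r\varphi(Q(r),r)=\min_r\psi(A(r))=\min_K\psi .
$$

**(b) Convergence.** The sequence $v_n$ is nonincreasing and tends to $H^*$. In fact, $0\le v_N-H^*\le C/N$ for all $N\ge1$.

**(c) Duality.** We have $H^*=-\min_L\psi=\max_{L^{-1}}\psi$. The function $\psi$ has a unique minimizer $a^*$ on $K$, and $K\cap L^{-1}=\{a^*\}$. The hyperplane $\sum_xp_xa_x/a^*_x=1$ separates $K$ from $L^{-1}$.

Apart from the bound $C/N$, this is Theorems 2, 3, 4 and 23 of [HNB], in the arXiv numbering. Their accompanying results on convex corners and on the a posteriori error bound are derived in Section 4.

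## 2. Previous proofs and what is new

**Convergence.** The iteration is of Blahut–Arimoto type [A, B]; see [DYW] for versions with side information. The proof in [HNB] follows Csiszár and Tusnády [CT]. It introduces an auxiliary divergence on $K_q$, proves a three-point identity and a four-point inequality, and combines them into a five-point inequality. Infinite values are treated separately.

The shortest earlier route that I know is Arimoto's. One fixes an optimizer $q^*$, bounds the error at each step by the decrease of the divergence from $q^*$ to the iterate, and sums. He, Saunderson and Fawzi [HSF] interpret Blahut–Arimoto algorithms as mirror descent, and Chu and Li [CL] give a mirror-descent framework for a broad class of multiplicative iterations. Zhao [Z] gives a short divergence proof that covers constant $Y$. Yuan, Guo, Huang and Jin [YGHJ] prove an $O(1/N)$ rate for a class of problems that includes conditional graph entropy.

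**Duality.** The proof of (c) in [HNB] is a second, separate argument. It shows that a minimizer is a fixed point of $R\circ Q$ and computes partial derivatives there. It then uses a one-sided perturbation, because the objective need not be differentiable on the boundary of $K_r$. Related duals for rate–distortion problems were obtained from Lagrange duality by Chiang and Boyd [CB].

**What is new.** Lemma 3 below shows that the explicit vector

$$
b^{(N)}=\left(\frac{m}{a^{(0)}a^{(1)}\cdots a^{(N-1)}}\right)^{1/N}\tag{1}
$$

lies in $L$. Its dual value is within $C/N$ of $v_N$, so convergence and strong duality both follow from a single chain of inequalities.

| Step | In [HNB] | Here |
|---|---|---|
| Minimizing in one variable | Gibbs' inequality and the three-point identity | Gibbs' inequality (Lemma 1) |
| Weak duality | Summing the dual constraints | The same (Lemma 2) |
| Convergence | Auxiliary divergence; three-, four- and five-point properties | Lemma 3 |
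| Strong duality | Fixed-point property, derivatives, boundary perturbation | Lemma 3 again |

The proof of convergence uses no optimizer as a reference point and no potential function. The proof of duality uses no derivative, Lagrange multiplier or separation theorem.

The order $1/N$ is not new. For (b) alone, Arimoto's argument can also be written briefly, and its constant is at most $C$. The gain over that route is that we need only AM–GM, and that the same few lines prove strong duality as well.

Averaging a multiplicative iteration and telescoping to obtain approximate feasibility is a known idea. I know it from the John ellipsoid algorithm of Cohen, Cousins, Lee and Yang [CCLY], who take arithmetic means of the iterates and use a log-convexity lemma. See [CL] for related work, including on the portfolio problem, which contains the case of constant $Y$. Here we take geometric means of the normalizing factors, and AM–GM handles time and side information together. To my knowledge, the certificate (1) and the resulting proof are new.

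## 3. Proof of the theorem

We use the weighted AM–GM inequality. If $\lambda_i>0$, $\sum_i\lambda_i=1$ and $z_i\ge0$, then

$$
\prod_i z_i^{\lambda_i}\le\sum_i\lambda_iz_i,
$$

with equality only when all $z_i$ are equal.

Let $u$ be a probability vector and let $w\ge0$. Taking $\lambda_i=u_i$ and $z_i=w_i/u_i$ on the support of $u$ gives Gibbs' inequality:

$$
\sum_iu_i\log\frac{u_i}{w_i}\ \ge\ -\log\sum_iw_i.\tag{2}
$$

Equality holds when $w$ is a positive multiple of $u$.

### 3.1 Two routine facts

Both facts appear in [HNB]. We include their proofs.

**Lemma 1.** For all $q\in K_q$ and $r\in K_r$,

$$
\varphi(q,r)\ge\varphi(Q(r),r)=\psi(A(r)),\qquad
\varphi(q,r)\ge\varphi(q,R(q))=I(q).
$$

*Proof.* Summing first over $y$, or first over $x$, gives

$$
\varphi(q,r)=\sum_xp_x\sum_{j\ni x}q_{j|x}\log\frac{q_{j|x}}{g_x(r_j)}
=I(q)+\sum_yp_y\sum_jR_{j|y}(q)\log\frac{R_{j|y}(q)}{r_{j|y}} .
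$$

Apply (2), with its equality case, to the inner sums. If some $A_x(r)=0$, then (2) gives $\varphi(q,r)=\infty=\psi(A(r))$ for every $q$, so the choice of $Q(r)$ does not matter. ∎

**Lemma 2 (weak duality).** If $a\in K$ and $b\in L$, then

$$
\prod_x(a_xb_x)^{p_x}\le\sum_xp_xa_xb_x\le1.\tag{3}
$$

In particular, $-\psi(b)\le\psi(a)$.

*Proof.* The first inequality is AM–GM. For the second, choose $r$ with $a\le A(r)$ and use the definition of $L$ with $t=r_j$:

$$
\sum_xp_xa_xb_x\le\sum_j\sum_{x\in j}p_xb_x\,g_x(r_j)\le\sum_j\sum_yp_y\,r_{j|y}=1.\qquad∎
$$

### 3.2 The iteration produces a dual point

We first check that no division by zero occurs. Suppose $q^{(n)}_{j|x}>0$ whenever $x\in j$. If $x\in j$ and $p_{xy}>0$, then $r^{(n)}_{j|y}\ge p_{x|y}q^{(n)}_{j|x}>0$. Hence $g_x(r^{(n)}_j)$, $a^{(n)}_x$ and $q^{(n+1)}_{j|x}$ are positive whenever $x\in j$. By induction this holds for all $n$, and the two update rules read

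$$
g_x(r^{(n)}_j)=a^{(n)}_x\,q^{(n+1)}_{j|x}\quad(x\in j),\qquad\qquad
\sum_{x\in j}p_{xy}\,q^{(n)}_{j|x}=p_y\,r^{(n)}_{j|y}.\tag{4}
$$

**Lemma 3.** For every $N\ge1$, the vector $b=b^{(N)}$ defined in (1) belongs to $L$.

*Proof.* Fix $j\in\mathcal J$ and $t\ge0$, and let $x\in j$. By the first rule in (4), the following product telescopes:

$$
\prod_{n=0}^{N-1}\frac{q^{(n)}_{j|x}}{g_x(r^{(n)}_j)}
=\frac{q^{(0)}_{j|x}}{q^{(N)}_{j|x}}\prod_{n=0}^{N-1}\frac1{a^{(n)}_x}\ \ge\ (b_x)^N .
$$

The inequality holds because $q^{(0)}_{j|x}\ge m_x$ and $q^{(N)}_{j|x}\le1$.

Take $N$-th roots, multiply by $g_x(t)$, and apply AM–GM with weights $p_{y|x}/N$. With $(n,y)$ ranging over the pairs for which $0\le n<N$ and $p_{xy}>0$, this gives

$$
b_x\,g_x(t)\ \le\ \prod_{n,y}\left(t_y\,\frac{q^{(n)}_{j|x}}{r^{(n)}_{j|y}}\right)^{p_{y|x}/N}
\le\ \frac1N\sum_{n,y}p_{y|x}\,t_y\,\frac{q^{(n)}_{j|x}}{r^{(n)}_{j|y}} .
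$$

Multiply by $p_x$ and sum over $x\in j$. By the second rule in (4) the denominators cancel, and each pair $(n,y)$ that occurs contributes exactly $p_yt_y/N$. Therefore $\sum_{x\in j}p_xb_xg_x(t)\le\sum_yp_yt_y$. ∎

### 3.3 Conclusion

**(a)** By Lemma 1, minimizing $\varphi$ first over $r$ gives $\min_qI(q)=H^*$, and minimizing first over $q$ gives $\min_r\psi(A(r))$. The latter equals $\min_K\psi$, because $\psi$ is decreasing in each coordinate.

**(b)** Lemma 1 gives

$$
v_n\ \ge\ \varphi(q^{(n+1)},r^{(n)})=\psi(a^{(n)})\ \ge\ v_{n+1}.
$$

So $v_n$ is nonincreasing, and $\psi(a^{(n)})\ge v_N$ for $n<N$. Combining this with (1), Lemmas 2 and 3, and part (a), we obtain

$$
\boxed{\ v_N-\frac CN\ \le\ \frac1N\sum_{n=0}^{N-1}\psi(a^{(n)})-\frac CN\ =\ -\psi(b^{(N)})\ \le\ -\inf_L\psi\ \le\ H^*\ \le\ v_N.\ }\tag{5}
$$

This proves (b).

**(c)** Letting $N\to\infty$ in (5) gives $H^*=-\inf_L\psi$.

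The set $L$ is closed, and taking $t=(1,\dots,1)$ shows that $b_x\le1/p_x$ on $L$. So the continuous function $e^{-\psi(b)}=\prod_xb_x^{p_x}$ attains its maximum on $L$, and the infimum is a minimum.

Let $a^*$ and $b^*$ be any minimizers of $\psi$ on $K$ and $L$, respectively. Since $\psi(a^*)+\psi(b^*)=0$, equality holds throughout (3). This forces $a^*_xb^*_x=1$ for every $x$. The two minimizers were chosen independently, so both are unique, and $a^*\in K\cap L^{-1}$.

Conversely, if $a\in K\cap L^{-1}$, then $H^*\le\psi(a)=-\psi(1/a)\le H^*$. Hence $a=a^*$.

Finally, let $a\in K$ and $c\in L^{-1}$. Apply (3) to the pairs $(a,b^*)$ and $(a^*,1/c)$, and then use AM–GM:

$$
\sum_xp_x\frac{a_x}{a^*_x}\ \le\ 1\ \le\ \prod_x\Big(\frac{c_x}{a^*_x}\Big)^{p_x}\ \le\ \sum_xp_x\frac{c_x}{a^*_x}.
$$

This is the claimed separation. ∎

## 4. Complements

Nothing in this section was used above. The first three items recover accompanying statements of [HNB].

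**Convex corners.** A convex corner is a compact, convex, downward closed subset of $[0,\infty)^{\mathcal X}$ that contains a positive vector. For positive $s,t\in\mathbb R^{\mathcal Y}$, AM–GM gives

$$
g_x\Big(\frac s{s+t}\Big)+g_x\Big(\frac t{s+t}\Big)\le1.
$$

Multiplying by $g_x(s+t)$ and using continuity, we get

$$
g_x(s)+g_x(t)\le g_x(s+t)\qquad\text{for all }s,t\ge0.\tag{6}
$$

Since $g_x$ is homogeneous of degree one, it is concave. Hence each $A_x$ is concave and $K$ is convex. Also, $K$ is downward closed, contains $a^{(0)}>0$, and is the continuous image of the compact set $[0,1]^{\mathcal X}\times K_r$ under $(u,r)\mapsto uA(r)$. So $K$ is a convex corner.

The compact set $L$ is cut out of the orthant by linear inequalities with nonnegative coefficients, and it contains $b^{(1)}>0$. So it is a convex corner too. It follows that $L^{-1}$ is upward closed and, by convexity of $z\mapsto1/z$, convex.

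**Maximal sets suffice.** Suppose $j\subsetneq j'$ both lie in $\mathcal J$. By (6), replacing $(r_j,r_{j'})$ with $(0,r_j+r_{j'})$ decreases no $A_x$. By (a), deleting $j$ from $\mathcal J$ therefore leaves $H^*$ unchanged. So the theorem computes $H_G(X\mid Y)$ whether $\mathcal J$ consists of all independent sets or only the maximal ones.

**The a posteriori bound** ([HNB, Theorem 27]). For $a=A(r)>0$, define $\delta(a)$ by

$$
1+\delta(a)=\max_j\ \max\Big\{\sum_{x\in j}\frac{p_x}{a_x}\,g_x(t):\ t\ge0,\ \sum_yp_yt_y=1\Big\}.
$$

By homogeneity, $1/\big((1+\delta(a))\,a\big)\in L$. Lemma 2 and part (a) then give

$$
0\le\psi(a)-H^*\le\log(1+\delta(a))\le\delta(a).
$$

In particular $\delta(a)\ge0$. Thus $\delta(a)=0$ exactly when $1/a\in L$, which by (c) happens exactly when $a$ is optimal.

**The bound $C/N$ is sharp.** It cannot be replaced by $\theta C/N$ for any universal constant $\theta<1$.

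Let $Y$ be constant, let $X$ be uniform on $\{1,2\}$, and let $\mathcal J=\{\{1\},\{2\},\{1,2\}\}$. Then $H^*=0$. From a symmetric starting point, $s_n=q^{(n)}_{\{1,2\}|x}$ does not depend on $x$. We have $r^{(n)}_{\{1,2\}}=s_n$ and $r^{(n)}_{\{x\}}=(1-s_n)/2$, so

$$
v_n=(1-s_n)\log2,\qquad \frac{s_{n+1}}{1-s_{n+1}}=\frac{2s_n}{1-s_n}.
$$

Given $N$, start from $s_0=1/(1+N2^N)$. Then $C=\log(1+N2^N)$ and $v_N=\frac N{N+1}\log2$. The ratio of $v_N-H^*$ to $C/N$ tends to $1$ as $N\to\infty$.

## References

[A] S. Arimoto, An algorithm for computing the capacity of arbitrary discrete memoryless channels, *IEEE Trans. Inform. Theory* 18 (1972), 14–20.

[B] R. Blahut, Computation of channel capacity and rate-distortion functions, *IEEE Trans. Inform. Theory* 18 (1972), 460–473.

[CB] M. Chiang and S. Boyd, Geometric programming duals of channel capacity and rate distortion, *IEEE Trans. Inform. Theory* 50 (2004), 245–258.

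[CCLY] M. B. Cohen, B. Cousins, Y. T. Lee and X. Yang, A near-optimal algorithm for approximating the John ellipsoid, *COLT* 2019; arXiv:1905.11580.

[CL] C.-N. Chu and Y.-H. Li, Multiplicative gradient method for log-homogeneous optimization: a unified mirror-descent framework, arXiv:2610.16335.

[CT] I. Csiszár and G. Tusnády, Information geometry and alternating minimization procedures, *Statistics and Decisions*, Suppl. 1 (1984), 205–237.

[DYW] F. Dupuis, W. Yu and F. M. J. Willems, Blahut–Arimoto algorithms for computing channel capacity and rate-distortion with side information, *Proc. IEEE ISIT* 2004, 179.

[HNB] V. Harangi, X. Niu and B. Bai, Conditional graph entropy as an alternating minimization problem, *IEEE Trans. Inform. Theory* (2023); arXiv:2209.00283.

[HSF] K. He, J. Saunderson and H. Fawzi, A Bregman proximal perspective on classical and quantum Blahut–Arimoto algorithms, arXiv:2306.04492.

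[K] J. Körner, Coding of an information source having ambiguous alphabet and the entropy of graphs, *6th Prague Conference on Information Theory* (1973), 411–425.

[OR] A. Orlitsky and J. R. Roche, Coding for computing, *IEEE Trans. Inform. Theory* 47 (2001), 903–917.

[YGHJ] D. Yuan, T. Guo, Z. Huang and S. Jin, Computation of a unified graph-based rate optimization problem, arXiv:2306.04981.

[Z] R. Zhao, Convergence rate analysis of the multiplicative gradient method for PET-type problems, arXiv:2109.05601.
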